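\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Mirror symmetry for log Calabi--Yau surfaces]{A short proof of homological mirror symmetry\\ for log Calabi--Yau surfaces}
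\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a log Calabi--Yau surface $(Y,D)$ with maximal boundary and distinguished complex structure, Hacking and Keating associate a Lefschetz fibration $w\colon M\to\C$. They prove that the directed Fukaya category of $w$ and the wrapped Fukaya category of $M$ are derived equivalent to coherent sheaves on $Y$ and on $Y\setminus D$. We give a simpler proof. Localisation along Seidel's natural transformation is replaced by one count of polygons, all lying in a single fibre of $w$, and an elementary lemma about supports of coherent sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth rational projective surface $Y$ over $\C$ and a singular nodal curve $D\in|-K_Y|$, with irreducible components $D_1,\dots,D_k$. Such a pair is called a log Calabi--Yau surface with maximal boundary. Mirror symmetry predicts that $U=Y\setminus D$ corresponds to a symplectic four-manifold, $Y$ to a function on that manifold, and $D$ to a fibre of the function. The mirror should be exact when $(Y,D)$ has the distinguished complex structure (Definition~\ref{def:distinguished}). Hacking and Keating confirmed this in \cite[Theorem 1.1]{HK}, and we give a simpler proof of their result.

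\begin{theorem}\label{thm:main}
(Theorems \ref{thm:LP}, \ref{thm:directed} and \ref{thm:wrapped}.)
If $(Y,D)$ has the distinguished complex structure, there are a Weinstein four-dimensional domain $M$ and a Lefschetz fibration $w\colon M\to\C$, whose fibre $\Sigma$ is a torus with $k$ punctures, such that:
\begin{itemize}
\item[(i)] $D^\pi\cF(\Sigma)\simeq\Perf(D)$;
\item[(ii)] $D^b\cF^\to(w)\simeq D^b\Coh(Y)$;
\item[(iii)] $D^b\cW(M)\simeq D^b\Coh(Y\setminus D)$.
\end{itemize}
\end{theorem}

Here $\cF$, $\cF^\to$ and $\cW$ denote the compact, directed and wrapped Fukaya categories. Part (i) is the theorem of Lekili and Polishchuk \cite{LP}, and is quoted here just as it is in \cite{HK}. We prove (ii) and (iii) for the fibration that \cite{HK} attaches to an arbitrary full exceptional collection of line bundles on $Y$.

\subsection{Linking discs and supports}
Each side of (iii) is a Verdier quotient of the corresponding side of (ii). So once (ii) is known, it remains to compare two thick subcategories. The symplectic one can be described using only the fibre and the vanishing cycles.

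\begin{theorem}\label{thm:quotient}
Let $w\colon M\to\C$ be a Lefschetz fibration whose fibre $\Sigma$ is a Weinstein surface, and whose vanishing cycles have Maslov index zero for some trivialisation of $T\Sigma$. The functor
\[
\rho\colon D^b\cF^\to(w)\longrightarrow D^\pi\cW(\Sigma)
\]
which takes each vanishing cycle to itself has a right adjoint $R$. The category $D^b\cW(M)$ is the quotient of $D^b\cF^\to(w)$ by the thick subcategory generated by the image of $R$.
\end{theorem}

The proof is summarised by Figure~\ref{fig:star}. We place the thimbles and the linking discs over lines through a single point of the base. No wrapping is then needed, and every holomorphic polygon lies in the fibre over that point.

For the mirror of $(Y,D)$, the functor $\rho$ is restriction to $D$ followed by a full embedding. Hence the image of $R$ is orthogonal to the points of $U$, and it contains the pushforward of every perfect complex on $D$. These two observations show that it generates the category of complexes supported on $D$ (Lemma~\ref{lem:support}), which gives (iii). We never have to determine the sheaf that corresponds to an individual linking disc.

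\subsection{Relation with earlier work}
The construction of $w$ and the argument for (ii) are those of Hacking and Keating, who built on Keating's treatment of the case $k=3$ \cite{Keating}. We include proofs of the steps we need. Like them, we use \cite{LP}, Seidel's theorem on Dehn twists, and the generation and stop removal theorems of Ganatra, Pardon and Shende \cite{GPS2}.

The simplification is in (iii). In \cite[Section 4.5]{HK}, the Fukaya category of the fibre is viewed as a bimodule over the directed category. This gives a natural transformation from the shifted Serre functor to the identity. Its geometric description \cite{SeiI,SeiII} is used to compare its cones with linking discs, and the corresponding localisation of $D^b\Coh(Y)$ is taken from \cite{SeiSub}. None of this theory, which goes back to Abouzaid and Seidel, is needed below. The polygon count that replaces it also supplies the comparison between the directed and partially wrapped categories, which is a further input in \cite{HK}. We make no use of toric models or of the Torelli theorem.

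Several of our ideas have precedents. Theorem~\ref{thm:quotient} is a form of the adjunction between cap and cup functors, due to Abouzaid--Seidel and Abouzaid--Ganatra; see \cite{Sylvan}, \cite{Jeffs} and \cite[Appendix A]{GHHPS}. That these functors should be mirror to pullback and pushforward along $D$ is a familiar principle, and a splitting argument like the one in Lemma~\ref{lem:support} appears in \cite{Jeffs}. Confining polygons to a fibre by projecting to the base is Seidel's method \cite[Section 18]{Seidel}. What we add is the observation that one finite directed category is enough, so that neither the cup functor nor any natural transformation has to be constructed.

There are two other approaches to mirror symmetry for $U$. Gammage and Le \cite{GL} use microlocal sheaves and toric mirror symmetry, for a mirror presented by handle attachments to $T^*T^2$. Pascaleff \cite{Pascaleff} uses a symplectic counterpart of Zariski descent to reduce to a family of local models. An orbifold version of (ii) is due to Simeonov \cite{Simeonov}.

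\subsection*{Structure of the paper}
Section~\ref{sec:logCY} contains the algebraic geometry. Section~\ref{sec:fibrations}, which is independent of it, proves Theorem~\ref{thm:quotient}. The two are combined in Section~\ref{sec:hms}.

All categories are $\Z$-graded and linear over $\C$, and all functors on sheaves are derived. For an $A_\infty$ category, $D^b$ is the homotopy category of twisted complexes and $D^\pi$ is its split closure.

\section{Log Calabi--Yau surfaces}\label{sec:logCY}

\subsection{The distinguished complex structure}
Write $\iota\colon D\to Y$ for the inclusion. The line bundles on $D$ of degree zero on each component form a group $\Pic^0(D)\cong\C^\times$. If $q\in D_j$ is a smooth point of $D$, then $p\mapsto\cO_D(p-q)$ is a bijection from $D_j\setminus\operatorname{Sing}D$ to $\Pic^0(D)$.

\begin{definition}[{\cite{GHK}, \cite[Section 2.2]{HK}}]\label{def:distinguished}
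The pair $(Y,D)$ has the \emph{distinguished complex structure} if its period point is trivial. This means that $\iota^*E\cong\cO_D$ for every line bundle $E$ on $Y$ with $E\cdot D_j=0$ for all $j$.
\end{definition}

We use this hypothesis only through the following fact from \cite{GHK}.

\begin{lemma}\label{lem:points}
If $(Y,D)$ has the distinguished complex structure, there are points $p_j\in D_j\setminus\operatorname{Sing}D$ such that $\iota^*E\cong\cO_D\big(\sum_j(E\cdot D_j)p_j\big)$ for every line bundle $E$ on $Y$.
\end{lemma}

\begin{proof}
Pick any points $q_j\in D_j\setminus\operatorname{Sing}D$. By hypothesis, the homomorphism
\[
\Pic(Y)\to\Pic^0(D),\qquad E\mapsto\iota^*E\otimes\cO_D\Big(-\sum_j(E\cdot D_j)q_j\Big)
\]
factors through the image of the multidegree map $\Pic(Y)\to\Z^k$. Since $\C^\times$ is divisible, it extends to a homomorphism $\chi\colon\Z^k\to\Pic^0(D)$. Define $p_j$ by $\cO_D(p_j-q_j)=\chi(e_j)$, where $e_j$ is the $j$th basis vector.
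\end{proof}

\subsection{Exceptional collections of line bundles}
The next two lemmas are well known; see \cite{HP} and \cite[Sections 2.3 and 4.2]{HK}.

\begin{lemma}\label{lem:collection}
The surface $Y$ has a full exceptional collection of line bundles.
\end{lemma}

\begin{proof}
It is an iterated blow-up of $\mathbb P^2$ or of a Hirzebruch surface, and these have such collections \cite{Beilinson,Orlov}. Suppose that a surface has one. After tensoring with a line bundle, write it as $(\cO,E_1,\dots,E_n)$. If $b$ is the blow-up of a point, with exceptional curve $\Gamma$, then $(\cO_\Gamma(-1),\cO,b^*E_1,\dots,b^*E_n)$ is a full exceptional collection \cite[Theorem 4.3]{Orlov}. The sequence $0\to\cO\to\cO(\Gamma)\to\cO_\Gamma(-1)\to0$ mutates its first two terms into $(\cO,\cO(\Gamma))$.
\end{proof}

\begin{lemma}\label{lem:restriction}
If $(E,F)$ is an exceptional pair on $Y$, then restriction is an isomorphism $\Hom^*(E,F)\to\Hom^*(\iota^*E,\iota^*F)$.
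\end{lemma}

\begin{proof}
The third term in the long exact sequence containing this map is $\Hom^*(E,F(-D))$. Since $\cO(-D)\cong K_Y$, it is Serre dual to $\Hom^{2-*}(F,E)=0$.
\end{proof}

\subsection{Complexes supported on $D$}
Let $D^b_D\Coh(Y)\subset D^b\Coh(Y)$ be the thick subcategory of complexes whose cohomology is set-theoretically supported on $D$. Restriction to $U$ gives an equivalence \cite[Lemma 2.2]{Orlov2}
\begin{equation}\label{eq:open}
D^b\Coh(Y)/D^b_D\Coh(Y)\simeq D^b\Coh(U).
\end{equation}
As $Y$ is smooth, $\iota^*$ takes $D^b\Coh(Y)$ to $\Perf(D)$.

\begin{lemma}\label{lem:support}
Let $\Phi\colon\Perf(D)\to\cC$ be a fully faithful exact functor to a triangulated category, and suppose that $\Phi\iota^*\colon D^b\Coh(Y)\to\cC$ has a right adjoint $R$. Then the thick subcategory generated by the image of $R$ is $D^b_D\Coh(Y)$.
\end{lemma}

\begin{proof}
For $X\in\cC$ and a point $y\in U$ we have $\iota^*\cO_y=0$, so
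\[
\Hom^*(\cO_y,RX)=\Hom^*(\Phi\iota^*\cO_y,X)=0 .
\]
By Serre duality and Nakayama's lemma, $y$ is not in the support of $RX$. This gives one inclusion.

For the other, let $G\in\Perf(D)$. There are isomorphisms
\[
\Hom(F,R\Phi G)\cong\Hom(\Phi\iota^*F,\Phi G)\cong\Hom(\iota^*F,G)\cong\Hom(F,\iota_*G),
\]
natural in $F\in D^b\Coh(Y)$, so $R\Phi G\cong\iota_*G$. Thus for every $F$, the image of $R$ contains $\iota_*\iota^*F$, which is the cone of the map $F(-D)\to F$ given by the equation of $D$. If $F$ is a sheaf annihilated by the ideal of $D$, this map is zero, and $F$ is a direct summand of its cone. Every object of $D^b_D\Coh(Y)$ is a finite iterated extension of shifts of such sheaves.
\end{proof}

\section{Lefschetz fibrations and their wrapped categories}\label{sec:fibrations}

\subsection{Background on wrapped categories}
Let $X$ be a Liouville manifold and $\ff\subset\partial_\infty X$ a closed subset, possibly empty. The objects of $\cW(X,\ff)$ are exact graded spin Lagrangians which are cylindrical at infinity and avoid $\ff$. Isotopic objects are isomorphic. The morphism group $HW^*(K,N)$ is the direct limit of $HF^*(K^+,N)$ over positive isotopies $K\leadsto K^+$ avoiding $\ff$. For a Liouville domain, these notions refer to its completion.

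We need the following facts. The first two belong to the construction of the category, in \cite[Section 3]{GPS1} and \cite[Section 2]{GPS2}.

\begin{itemize}
\item[(W1)] Take a finite poset of objects in which each chain is mutually transverse, and a cylindrical almost complex structure for which the polygons bounded by chains are regular. Counting these polygons defines a \emph{directed category}, in which $\hom(K,N)$ is $CF^*(K,N)$ if $K\prec N$, is $\C$ if $K=N$, and is zero otherwise. It has an $A_\infty$ functor to $\cW(X,\ff)$ which induces the natural maps $HF^*\to HW^*$.

\item[(W2)] A positive isotopy $(K^t)_{t\ge0}$ is cofinal if $\partial_\infty K^t$ eventually leaves every compact subset of $\partial_\infty X\setminus\ff$. The continuation maps between the groups $HF^*(K^t,N)$ are isomorphisms as long as $\partial_\infty K^t$ does not meet $\partial_\infty N$. For small $t>0$ we have $HF^*(K^t,K)\cong H^*(K)$.

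\item[(W3)] The wrapped category of a Weinstein manifold with properly embedded cocores is generated by the cocores of its critical handles \cite[Theorem 1.13]{GPS2}.

\item[(W4)] Let $w\colon M\to\C$ be a Lefschetz fibration with Weinstein fibre, and let $\ff$ be the skeleton of the fibre over $-\infty$. The thimbles over a distinguished collection of vanishing paths generate $\cW(M,\ff)$ \cite[Corollary 1.17]{GPS2}.

\item[(W5)] In that setting, $D^b\cW(M)$ is the quotient of $D^b\cW(M,\ff)$ by the linking discs of $\ff$ \cite[Theorem 1.20]{GPS2}. These are the products of the critical cocores of the fibre with an arc separating $-\infty$ from the critical values \cite[Sections 1.4 and 1.5]{GPS2}.
\end{itemize}

If $K$ is compact then $HF^*(K,N)=HW^*(K,N)$. As usual, we identify the full subcategory of compact objects with the Fukaya category $\cF$ of \cite[Section 12]{Seidel}.

\subsection{The total space and its thimbles}
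Let $(\widehat\Sigma,\lambda)$ be a complete Weinstein surface with trivialised tangent bundle. We take the Liouville field to be generic, so that the skeleton $\mathfrak c$ is a graph and the cocores $c_1,\dots,c_m$ are properly embedded lines, on which $\lambda$ vanishes. Write $\psi_t$ for the Liouville flow for time $\log t$, so that $\psi_t^*\lambda=t\lambda$.

Let $L_0,\dots,L_n$ be exact graded circles, each with the spin structure that bounds a disc, and write $\lambda|_{L_i}=df_i$. After a Hamiltonian perturbation, the $L_i$ and $c_a$ meet transversely and without triple points. Fix a cylindrical complex structure on $\widehat\Sigma$. Regularity of polygons is automatic on a surface \cite[Section 13a]{Seidel}, so (W1) gives a directed category
\[
\cP\quad\text{on the poset}\quad L_0\prec\dots\prec L_n\prec c_a\qquad(a=1,\dots,m),
\]
in which the $c_a$ are mutually incomparable. Let $\cA\subset\cP$ be the full subcategory on the $L_i$. By definition, $\cA$ is the directed Fukaya category $\cF^\to(w)$ of the Lefschetz fibration with these vanishing cycles. We now set up a model for that fibration.

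On $\C$, use the coordinates $s=|z|^2/2$ and $\theta=\arg z$, and the Liouville form $s\,d\theta$. Choose angles
\[
\pi>\alpha_0>\alpha_1>\dots>\alpha_n>\pi/2,\qquad\beta_i=\alpha_i-\pi,
\]
and let $\epsilon>0$ be less than a tenth of each gap in this chain of inequalities. Let $\ell_i$ be the line through $0$ in direction $\alpha_i$, and let $\ell$ be the imaginary axis. Take a Weinstein domain $\Sigma\subset\widehat\Sigma$ containing $\mathfrak c$ and the $L_i$, and a disc $B=\{s\le S\}$. Both will be taken large.

Suppose $\gamma\subset B$ is a properly embedded arc which is radial on $\{s\ge S/2\}$. We adjust $L_i\times\gamma$ near its ends to make its boundary Legendrian, much as in the cylindrisation of products in \cite{GPS2}. Fix a smooth function $h\colon[0,1]\to(0,1]$ with $h=1$ on $[0,\frac12]$ and $h(t)=t$ near $t=1$, and put $g(s)=h(s/S)$. Replace an end of $L_i\times\gamma$ in direction $\alpha$ by
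\begin{equation}\label{eq:end}
\big\{\big(\psi_{g(s)}(x),\ s,\ \theta=\alpha-g'(s)f_i(x)\big)\ :\ x\in L_i,\ S/2\le s\le S\big\}.
\end{equation}
The form $\lambda+s\,d\theta$ restricts to this surface as $d\big((g-sg')f_i\big)$, and $g-sg'$ vanishes near $s=S$. So \eqref{eq:end} is Lagrangian and is cylindrical near its boundary, which is the Legendrian
\[
\Lambda_i(\alpha)=\{(x,\ S,\ \alpha-f_i(x)/S):x\in L_i\}.
\]
Since $g'=O(1/S)$, we may take $S$ so large that \eqref{eq:end} lies over the wedge $|\theta-\alpha|\le\epsilon$.

Let $M$ be obtained from $\Sigma\times B$ by rounding the corners and attaching a Weinstein handle along each $\Lambda_i(\beta_i)$. This is the total space of the Lefschetz fibration $w$ with fibre $\Sigma$ and vanishing cycles $L_0,\dots,L_n$, ordered clockwise \cite[Section 6]{GP}. Up to deformation it does not depend on the sizes of $\Sigma$ and $B$. Over $B$, the map $w$ is the projection. The $i$th handle contributes a critical value in direction $\beta_i$, and its core is the corresponding thimble. The product grading structure extends over the handles because the $L_i$ have Maslov index zero.

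The handles lie over the right half-plane, so the completion $\widehat M$ contains $\widehat\Sigma\times\{\operatorname{Re}z\le0\}$. The stop and the linking discs of (W4) and (W5) are
\[
\ff=\mathfrak c\times\{s=S,\ \theta=\pi\}\subset\partial M,\qquad N_a=c_a\times\ell .
\]
The Liouville form vanishes on $N_a$, so $N_a$ is already cylindrical.

Now let $\gamma$ run from the direction $\beta_i$ to a direction $\alpha\in[\alpha_n,\alpha_0]$. Adjust $L_i\times\gamma$ as above, cap off its first end with the core of the $i$th handle, and extend its second end cylindrically. This gives a thimble $K_i(\gamma)$. For fixed $i$, all these thimbles are isotopic in the complement of $\ff$, since all such arcs in $B$ are isotopic. We use two choices of arcs:
\begin{itemize}
\item $K_i=K_i(\ell_i\cap B)$ lies over a diameter, as in Figure~\ref{fig:star}.
\item $\Delta_i=K_i(\gamma_i)$, where $\gamma_i$ runs from $\beta_i$ to $\alpha_{n-i}$. These pairs of endpoints are nested, so we can and do take the $\gamma_i$ to be disjoint. They form a distinguished collection of vanishing paths.
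\end{itemize}
Thus $K_i\cong\Delta_i$ in $\cW(M,\ff)$, for suitable gradings.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.6]
\draw[gray] (0,0) circle (1);
\foreach \ang/\lab in {160/0,140/1,120/2}{
  \draw[thick] (\ang:1) -- ({\ang-180}:1.25);
  \node at ({\ang-180}:1.25) {$\times$};
  \node at (\ang:1.22) {$K_{\lab}$};}
\draw[thick,dashed] (0,-1.15) -- (0,1.15) node[above] {$N_a$};
\fill (-1,0) circle (1.2pt) node[left] {$\ff$};
\end{tikzpicture}
\caption{The base of $w$, for $n=2$. Crosses are critical values, and wrapping is counterclockwise.}
\label{fig:star}
\end{figure}

\subsection{Wrapping}

\begin{lemma}\label{lem:wrap}
Let $K=K_i(\gamma)$, where $\gamma$ ends in direction $\alpha$. Then $HW^*(K,K)=\C$. If $N$ is an object of $\cW(M,\ff)$ whose boundary misses
\[
Q=\Sigma\times\{s=S,\ \alpha-\epsilon\le\theta<\pi\}\subset\partial M,
\]
then $HF^*(K,N)\to HW^*(K,N)$ is an isomorphism.
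\end{lemma}

\begin{proof}
The contact form on $Q$ is $\lambda+S\,d\theta$. Move the boundary $\Lambda_i(\alpha)$ of $K$ in two stages. First increase $\theta$ by $3\epsilon$. This is a Reeb flow, and it displaces $\Lambda_i(\alpha)$ from itself at all positive times because $L_i$ is embedded. At the end the boundary lies in $\{\alpha+2\epsilon\le\theta<\pi\}$. Then apply the contact flow
\[
(x,\theta)\longmapsto\big(\psi_{e^{-t}}(x),\ \pi-e^{-t}(\pi-\theta)\big),\qquad t\ge0,
\]
whose Hamiltonian $S(\pi-\theta)$ is positive on $Q$. It increases $\theta$, and carries the boundary into arbitrarily small neighbourhoods of $\ff$.

The resulting positive isotopy is cofinal by (W2). It stays in $Q$ and never meets $\Lambda_i(\alpha)$ again. Both claims now follow from (W2), as $K$ is contractible.
\end{proof}

\subsection{Polygons}

\begin{proposition}\label{prop:polygons}
Suppose $\Sigma$ and $B$ are large enough. For a suitable almost complex structure on $\widehat M$, the directed category on the poset $K_0\prec\dots\prec K_n\prec N_a$ $(a=1,\dots,m)$ is isomorphic to $\cP$, with $K_i$ corresponding to $L_i$ and $N_a$ to $c_a$.
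\end{proposition}

\begin{proof}
The members of a chain meet only over $0\in B$. There they meet transversely, at the intersection points of the corresponding curves. So the two categories have the same generators, and we have to compare polygons.

\emph{Confinement.} A primitive of the Liouville form on $K_i$ restricts to $f_i$ on $L_i\times\{0\}$, and the form vanishes on $N_a$. By Stokes' theorem, every polygon has area at most
\[
A=\sum_i(\max f_i-\min f_i),
\]
which does not depend on $\Sigma$ or $B$. The same bound holds for polygons in the product $\widehat\Sigma\times\C$ with boundary on the $L_i\times\ell_i$ and $c_a\times\ell$.

Give this product the product complex structure. The manifold and these Lagrangians have bounded geometry. Moreover, there is a compact set $P$, containing all possible corners, such that no unit ball disjoint from $P$ meets two members of a chain. By the monotonicity lemma \cite[Propositions 4.3.1 and 4.7.2]{Sikorav}, there is $\delta>0$ such that a polygon through the centre of such a ball has area at least $\delta$ inside it. A polygon is connected and meets $P$, so it stays within a distance $r$ of $P$ which depends only on $A$ and $\delta$. This argument involves only the $(r+1)$-neighbourhood of $P$.

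Take $\Sigma$ and $B$ so large that this neighbourhood lies in the interior of $\Sigma\times\{s\le S/2\}$. Choose a cylindrical almost complex structure on $\widehat M$ which is the product one there. The polygons in $\widehat M$ are then exactly the polygons in $\widehat\Sigma\times\C$.

\emph{Projection.} The second component of such a polygon is a holomorphic function with boundary on lines through $0$. The form $s\,d\theta$ vanishes on these lines, so the function has zero area and is identically $0$. Hence the polygons are the maps $(v,0)$, where $v$ is a polygon in $\widehat\Sigma$.

\emph{Regularity, degrees and signs.} The linearised operator at $(v,0)$ is a direct sum. One summand is the linearised operator at $v$, which is onto. The other is $\bar\partial$, acting on functions with boundary values in the lines.

Grade each line by its angle in $[\pi/2,\pi)$, and give $K_i$ and $N_a$ the product gradings. Along a chain the angles decrease, by less than $\pi$ in total. So the origin has degree zero for each ordered pair of lines in the chain, and the second summand has index zero. It is injective by the area argument above, and hence invertible. It therefore affects neither regularity, nor degrees, nor orientations. Finally, the spin structure of the disc $K_i$ restricts to the bounding one on $L_i$. So the signed counts agree.
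\end{proof}

\subsection{Proof of Theorem~\ref{thm:quotient}}
By (W1) and Proposition~\ref{prop:polygons}, there are $A_\infty$ functors
\[
\cW(\Sigma)\xleftarrow{\ \rho\ }\cP\xrightarrow{\ \kappa\ }\cW(M,\ff),\qquad\kappa(L_i)=K_i,\quad\kappa(c_a)=N_a .
\]
By Lemma~\ref{lem:wrap}, $\kappa$ is a quasi-isomorphism on $\hom(L_i,c_a)$, and on $\hom(L_i,L_j)$ for $i\le j$. If $i>j$, then $\Delta_i$ is disjoint from $\Delta_j$ and ends at a larger angle, so the same lemma gives
\[
HW^*(K_i,K_j)\cong HW^*(\Delta_i,\Delta_j)=HF^*(\Delta_i,\Delta_j)=0 .
\]
Thus $\kappa|_\cA$ is cohomologically fully faithful. By (W4), it induces an equivalence
\[
\kappa\colon D^b\cA\xrightarrow{\ \sim\ }D^b\cW(M,\ff).
\]

Since the $L_i$ are compact, the $\cA$-module $\hom(\rho(-),X)$ has finite-dimensional cohomology for every $X\in D^\pi\cW(\Sigma)$. Over a directed category, any such module is represented by a twisted complex \cite[Section 5]{Seidel}. Call this complex $RX$. Then $R$ is right adjoint to $\rho\colon D^b\cA\to D^\pi\cW(\Sigma)$.

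The two functors out of $\cP$ give maps of $\cA$-modules
\[
\hom_{\cW(\Sigma)}(\rho(-),c_a)\longleftarrow\hom_\cP(-,c_a)\longrightarrow\hom_{\cW(M,\ff)}(\kappa(-),N_a).
\]
The left one is a quasi-isomorphism because the $L_i$ are compact, and we saw above that the right one is too. By the Yoneda lemma, $\kappa(Rc_a)\cong N_a$. So by (W5), $D^b\cW(M)$ is the quotient of $D^b\cA$ by the thick subcategory generated by the $Rc_a$. The functor $R$ is exact and the $c_a$ split-generate $D^\pi\cW(\Sigma)$ by (W3). Hence this is also the thick subcategory generated by the whole image of $R$. \qed

\section{Proof of homological mirror symmetry}\label{sec:hms}

From now on $(Y,D)$ has the distinguished complex structure. Fix points $p_j$ as in Lemma~\ref{lem:points}, and a full exceptional collection of line bundles $E_0,\dots,E_n$, which exists by Lemma~\ref{lem:collection}.

\subsection{The fibre and the vanishing cycles}
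Let $\Sigma$ be a torus with $k$ punctures. Choose disjoint meridians $W_1,\dots,W_k$, with one puncture between each consecutive pair, and a longitude $V$ meeting each of them once. Give $\Sigma$ a Weinstein structure for which these curves are exact, and a trivialisation of $T\Sigma$ for which they have Maslov index zero. Each curve carries the bounding spin structure.

\begin{theorem}[{Lekili--Polishchuk \cite[Theorem B(i) and Section 3]{LP}; \cite{LPer} for $k=1$}]\label{thm:LP}
For suitable gradings of $V$ and the $W_j$, there is an equivalence $D^\pi\cF(\Sigma)\simeq\Perf(D)$, induced by an $A_\infty$ functor, which takes $V$ to $\cO_D$ and $W_j$ to $\cO_{p_j}$.
\end{theorem}

The choice of the $p_j$ does not matter for this statement, since the automorphisms of $D$ act transitively on such tuples. Composing with the inclusion of $\cF(\Sigma)$ in $\cW(\Sigma)$, we get a fully faithful functor
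\[
\Phi\colon\Perf(D)\longrightarrow D^\pi\cW(\Sigma).
\]

\begin{definition}[{\cite[Section 3.1]{HK}}]
The mirror of $(Y,D)$ is the Lefschetz fibration $w\colon M\to\C$ with fibre $\Sigma$ and vanishing cycles
\[
L_i=\tau_{W_1}^{E_i\cdot D_1}\cdots\tau_{W_k}^{E_i\cdot D_k}(V),\qquad i=0,\dots,n .
\]
Here $\tau_{W_j}$ is the right-handed Dehn twist, and the brane structure of $L_i$ is transported from $V$.
\end{definition}

\begin{lemma}\label{lem:cycles}
We have $\Phi(\iota^*E_i)\cong L_i$.
\end{lemma}

\begin{proof}
By \cite[Section 17j]{Seidel}, $\tau_{W_j}$ acts on objects of $D^\pi\cF(\Sigma)$ as the spherical twist in $W_j$. Under Theorem~\ref{thm:LP} this becomes the twist in $\cO_{p_j}$, which is an autoequivalence \cite{ST}. It takes a line bundle $G$ to the cone of the nonzero map $\cO_{p_j}[-1]\to G$, which is $G(p_j)$. Its inverse therefore takes $G$ to $G(-p_j)$. So $L_i$ corresponds to $\cO_D\big(\sum_j(E_i\cdot D_j)p_j\big)$, and this is $\iota^*E_i$ by Lemma~\ref{lem:points}.
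\end{proof}

\subsection{The equivalence $D^b\cF^\to(w)\simeq D^b\Coh(Y)$}

\begin{theorem}\label{thm:directed}
There is an equivalence $D^b\Coh(Y)\simeq D^b\cF^\to(w)$ which takes $E_i$ to $L_i$ and identifies $\Phi\iota^*$ with $\rho$.
\end{theorem}

\begin{proof}
Let $\cB$ be a strictly unital model for the split closure of twisted complexes over $\cW(\Sigma)$. Let $\cB^\to$ be its directed subcategory on $L_0,\dots,L_n$, which keeps $\hom(L_i,L_j)$ for $i<j$ and the multiples of the identities. As the $L_i$ are compact, $\rho$ gives a quasi-isomorphism $\cF^\to(w)\to\cB^\to$.

In the same way, let $\cE$ be the directed subcategory on $E_0,\dots,E_n$ of a dg enhancement of $D^b\Coh(Y)$. The collection is full and exceptional, so $D^b\cE\simeq D^b\Coh(Y)$. By Lemma~\ref{lem:cycles}, the $A_\infty$ functor $\Phi\iota^*\colon\cE\to\cB$ is isomorphic to a strictly unital one which takes each $E_i$ to $L_i$. That functor factors through $\cB^\to$. By Lemma~\ref{lem:restriction} and the full faithfulness of $\Phi$, it gives a quasi-isomorphism $\cE\to\cB^\to$.

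We now have quasi-isomorphisms $\cE\to\cB^\to\leftarrow\cF^\to(w)$ which commute with the functors to $\cB$. Passing to twisted complexes gives the result.
\end{proof}

\subsection{The equivalence $D^b\cW(M)\simeq D^b\Coh(Y\setminus D)$}

\begin{theorem}\label{thm:wrapped}
The equivalence of Theorem~\ref{thm:directed} descends to an equivalence $D^b\Coh(Y\setminus D)\simeq D^b\cW(M)$, which takes $E_i|_U$ to the thimble $K_i$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:quotient} and~\ref{thm:directed}, the functor $\Phi\iota^*$ has a right adjoint $R$, and $D^b\cW(M)$ is the quotient of $D^b\Coh(Y)$ by the thick subcategory generated by the image of $R$. The quotient functor takes $E_i$ to $K_i$. By Lemma~\ref{lem:support}, that subcategory is $D^b_D\Coh(Y)$. Now apply \eqref{eq:open}.
\end{proof}

Theorems~\ref{thm:LP}, \ref{thm:directed} and~\ref{thm:wrapped} together prove Theorem~\ref{thm:main}.

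\end{document}
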